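\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
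\newcommand{\Aom}{\ensuremath{(\mathrm{A}_\omega)}}
\newcommand{\Achi}{\ensuremath{(\mathrm{A}_\chi)}}
\newcommand{\AU}{\ensuremath{(\mathrm{A}_U)}}
\newcommand{\ANel}{\ensuremath{(\mathrm{A}^{\mathrm{Nel}}_\Psi)}}
\newcommand{\APF}{\ensuremath{(\mathrm{A}^{\mathrm{PF}}_\Psi)}}

\begin{document}

\title[Point Charges in Quasi-classical Fields]{Point Charges in Quasi-classical Fields:\\ an Elementary Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breteaux, Correggi, Falconi and Faupin showed that the effective Hamiltonians
of a point charge in the Nelson and Pauli-Fierz models converge in the
quasi-classical limit, with no ultraviolet cut-off. We give one short proof for
both models. With a cut-off the effective potentials converge pointwise and
boundedly, and the cut-off can be removed uniformly in the semiclassical
parameter. Resolvent convergence and $\Gamma$-convergence then follow from one
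algebraic identity each. The proof also requires less of the form factor.
\end{abstract}

\maketitle

\section{Introduction}

A non-relativistic particle coupled to a quantized field is usually given a
smeared charge, because a point interaction is too singular to define a
Hamiltonian directly. In the Nelson model the smearing can be removed after
subtracting a divergent energy \cite{Nel64}. For the Pauli-Fierz (PF) model the
question is much harder (see \cite{Spo04}).

The situation improves in the \emph{quasi-classical regime}. There the field
variables obey
\[
 [a_\eps(k),a_\eps^*(k')]=\eps\,\delta(k-k'),\qquad 0<\eps\ll1,
\]
and one averages the energy over a given state $\Psi_\eps$ of the field. What
remains is an operator $H_\eps$ acting on the particle alone. If $\Psi_\eps$
converges to a probability measure $\mu$ on classical fields, one expects
$H_\eps$ to converge to a Schr\"odinger or Pauli operator $H_\mu$. This was
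studied for smeared charges and for the polaron in \cite{CF18,CFO19}. Breteaux,
Correggi, Falconi and Faupin \cite{BCFF} proved it for point charges in both
models.

To our knowledge theirs is the only proof so far. It bounds the effective
potentials, and the magnetic field, in Lorentz spaces, and obtains their
\emph{weak} convergence from infinite-dimensional semiclassical analysis. A
localization argument with commutator estimates for fractional powers of the
Laplacian then yields $\Gamma$-convergence. Resolvent convergence is finally
deduced from the general theory in \cite{DM93}.

We show that these tools can be dispensed with, because the convergence is in
fact \emph{strong}. If $\Q$ is the common form domain and $\Q^*$ its antidual,
then
\begin{equation}\label{eq:idea}
 H_\eps\psi\longrightarrow H_\mu\psi\quad\text{in the norm of }\Q^*,
 \qquad\text{for every }\psi\in\Q .
\end{equation}
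To see this we insert an auxiliary cut-off. The value of a cut-off potential at
a point is a first or second moment of finitely many field operators, so it
converges by L\'evy's continuity theorem on the real line. The part that was
cut off is small, uniformly in $\eps$, by the inequalities of Young and
Hausdorff-Young. Given \eqref{eq:idea}, the resolvents converge by the resolvent
identity, and the $\Gamma$-lower bound follows by expanding a square. The
magnetic field never appears, so the stronger hypothesis that \cite{BCFF} uses to
control it can be dropped. One point in the statements of \cite{BCFF} has to be
read as in their proof: without confinement, weak $\Gamma$-convergence concerns
the forms shifted by a constant (Remark~\ref{rem:shift}).

Several ingredients have precedents. Treating low and high momenta separately is
classical \cite{LY58,Nel64}, and was done for the quasi-classical polaron in
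\cite{CF18,CFO23}. The quadratic estimate in Lemma~\ref{lem:fourier} is a
Lebesgue-space counterpart of \cite[Lemma 3.3]{BCFF}. Lemma~\ref{lem:moments} is
a simple instance of the moment theory of Wigner measures \cite{AN08,Fal18}, for
which we give a direct proof. The passage from forms to resolvents is standard;
see \cite[Theorem A.1]{GW16} for forms converging in norm. The expansion of the
square is also standard, and underlies \cite[Lemma A.1]{BCFF}. No result of
these papers is used in our proofs.

\medskip
\noindent\textbf{Organisation of the paper.}
The theorems are stated in \S\ref{sec:main}. In \S\ref{sec:prelim} we prove one
Fourier estimate and one lemma on moments. They are applied to the effective
potentials in \S\ref{sec:potentials}, and \S\ref{sec:proof} concludes the proof
for both models.

\section{Main Results}\label{sec:main}

The one-excitation space is $\hh=L^2(\mathbb K)$, where $\mathbb K=\R^3$ for the
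Nelson model and $\mathbb K=\R^3\times\{1,2\}$ for the PF model. We write $k$ both
for a point of $\mathbb K$ and for its momentum, and integrals over $\mathbb K$
include the sum over polarizations. Scalar products are antilinear in the first
argument. On the symmetric Fock space over $\hh$ we set
\[
 a_\eps(g)=\int\overline{g(k)}\,a_\eps(k)\dd k,\qquad
 [a_\eps(f),a^*_\eps(g)]=\eps\ip fg ,
\]
and $\Phi_\eps(g)$ is the self-adjoint closure of $a_\eps(g)+a_\eps^*(g)$.

Each model is specified by a dispersion relation $\omega$, a form factor $\chi$
and an external potential $U=U_+-U_-$. All three are real measurable functions on
$\R^3$.

\begin{assumption}[$\mathrm A_\omega$]
$0<\omega<\infty$ almost everywhere.
\end{assumption}

\begin{assumption}[$\mathrm A_\chi$]
The function $m:=\chi/\omega$ belongs to $L^2(\R^3)+L^4(\R^3)$.
\end{assumption}

\begin{assumption}[$\mathrm A_U$]
$U_+\in L^1_{\mathrm{loc}}$, and there are $\theta\in(0,1)$ and $b\in\R$ such that
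$\int U_-|\psi|^2\leq\theta\|\nabla\psi\|^2+b\|\psi\|^2$ for all $\psi\in H^1$.
\end{assumption}

\begin{rem}[Comparison of the assumptions]
In \cite{BCFF}, $\omega$ must in addition grow at least linearly. Moreover,
$m\in L^{3,\infty}$ is assumed there for the Nelson model, and $|k|m\in L^\infty$
for the PF model. Either condition gives $|\{|m|>t\}|\leq Ct^{-3}$. By the layer
cake formula, $m\mathbf 1_{|m|>1}\in L^2$ and $m\mathbf 1_{|m|\leq1}\in L^4$, so
\Achi{} holds. In particular the point charge $\chi\equiv1$ is allowed for
$\omega=\sqrt{k^2+M^2}$, $M\geq0$. The assumptions on $U$ and on the states are
those of \cite{BCFF}.
\end{rem}

The wave functions of the particle are scalar in the Nelson model and
$\C^2$-valued in the PF model. In both cases the form domain will be the Hilbert
space
\[
 \Q=H^1\cap L^2(U_+\dd x),\qquad
 \|\psi\|_\Q^2=\|\psi\|_{H^1}^2+\|U_+^{1/2}\psi\|^2 ,
\]
which is dense in $L^2$. We call $U$ \emph{confining} if $U_+(x)\to\infty$ as
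$|x|\to\infty$.

\subsection{Quasi-classical limit}

Let $\{\Psi_\eps\}_{\eps\in(0,1)}$ be normalized Fock vectors. We need bounds on
the expectations of $\mathrm d\Gamma_\eps(\omega)$ and, for the PF model, of
$\mathrm d\Gamma^{(2)}_\eps(\omega\otimes\omega)$.

\begin{assumption}[$\mathrm A_\Psi^{\mathrm{Nel}}$]
There is $E<\infty$ such that
$\int\omega(k)\|a_\eps(k)\Psi_\eps\|^2\dd k\leq E$ for all $\eps$.
\end{assumption}

\begin{assumption}[$\mathrm A_\Psi^{\mathrm{PF}}$]
The preceding bound holds and, for all $\eps$,
\[
 \iint\omega(k)\omega(k')\|a_\eps(k)a_\eps(k')\Psi_\eps\|^2\dd k\dd k'\leq E^2 .
\]
\end{assumption}

Let $\hh_{\omega^{\pm1}}=L^2(\mathbb K,\omega^{\pm1}\dd k)$. For $z\in\hh_\omega$
and $g\in\hh_{\omega^{-1}}$ we write
\[
 \zeta=\omega^{1/2}z\in\hh,\qquad X_g(z)=2\Re\ip{\omega^{-1/2}g}{\zeta}.
\]

\begin{defn}[Semiclassical convergence]
Let $\eps_n\to0$ and let $\mu$ be a Borel probability measure on $\hh_\omega$. We
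write $\Psi_{\eps_n}\xrightarrow{\mathrm{sc}}\mu$ if
\begin{equation}\label{eq:sc}
 \ip{\Psi_{\eps_n}}{e^{i\Phi_{\eps_n}(g)}\Psi_{\eps_n}}
 \longrightarrow\int e^{iX_g}\dd\mu
 \qquad\text{for all }g\in\hh\cap\hh_{\omega^{-1}} .
\end{equation}
\end{defn}

As in \cite{BCFF}, we use $\Gamma$-convergence in the weak and strong topologies
at once, that is, convergence in the sense of Mosco \cite{Mos94}.

\begin{defn}[$\Gamma$-convergence]\label{def:gamma}
For real functionals on $\Q$, we write
$\mathcal E_n\xrightarrow{\Gamma}\mathcal E$ if for every $\psi\in\Q$:
\begin{itemize}
\item[(a)] $\limsup_n\mathcal E_n[\psi_n]\leq\mathcal E[\psi]$ for some sequence
in $\Q$ with $\psi_n\to\psi$ in $L^2$;
\item[(b)] $\liminf_n\mathcal E_n[\psi_n]\geq\mathcal E[\psi]$ for every sequence
in $\Q$ with $\psi_n\rightharpoonup\psi$ in $L^2$.
\end{itemize}
\end{defn}

\subsection{Nelson model}

The interaction is formally $\Phi_\eps(\chi\omega^{-1/2}e^{ik\cdot x})$. Its
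average depends on the state only through
\[
 u_\eps(k)=\omega(k)^{1/2}\ip{a_\eps(k)\Psi_\eps}{\Psi_\eps},
 \qquad\text{with classical analogue}\qquad
 u_\mu=\int\overline\zeta\dd\mu .
\]
For $\sharp\in\{\eps,\mu\}$, the effective potential and Hamiltonian are
\begin{equation}\label{eq:V}
 V_\sharp(x)=2\Re\int e^{ik\cdot x}m(k)\,u_\sharp(k)\dd k,\qquad
 H_\sharp^{\mathrm{Nel}}=-\Delta+U+V_\sharp .
\end{equation}
Here and below, Fourier integrals are tempered distributions in $x$: one
integrates against a test function first. These are the definitions of
\cite{BCFF}. We shall see that the integrals over $\mu$ exist as Bochner
integrals (Lemma~\ref{lem:moments}) and that the potentials are functions
(Lemma~\ref{lem:fourier}).

\begin{thm}[Convergence of $H_\eps^{\mathrm{Nel}}$]\label{thm:Nel}
Assume \Aom, \Achi, \AU{} and \ANel, and let
$\Psi_{\eps_n}\xrightarrow{\mathrm{sc}}\mu$. Set $H_n=H^{\mathrm{Nel}}_{\eps_n}$
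and $H_\infty=H_\mu^{\mathrm{Nel}}$.
\begin{itemize}
\item[(i)] The quadratic forms of $H_n$, $n\in\N\cup\{\infty\}$, are symmetric and
closed on $\Q$, and have a common lower bound. They therefore define self-adjoint
operators with domains contained in $\Q$.
\item[(ii)] $H_n\to H_\infty$ in strong resolvent sense, and in norm resolvent
sense if $U$ is confining.
\item[(iii)] If $\lambda\in\R$ is such that $H_n+\lambda\geq0$ for all $n\in\N$,
then
\[
 \ip{\,\cdot}{(H_n+\lambda)\,\cdot\,}\xrightarrow{\ \Gamma\ }
 \ip{\,\cdot}{(H_\infty+\lambda)\,\cdot\,}.
\]
The same holds for every $\lambda\in\R$, and so for $\lambda=0$, if $U$ is
confining or if {\rm(b)} is restricted to strongly convergent sequences.
\end{itemize}
\end{thm}

\begin{rem}[The shift $\lambda$]\label{rem:shift}
The theorems of \cite{BCFF} display the $\Gamma$-limit without $\lambda$, while
their proof, in \cite[Proposition A.2]{BCFF}, treats $H_n+\lambda$ for large
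$\lambda$. The shift cannot be omitted in general, in either model. Take
$U\equiv-1$ and let $\Psi_\eps$ be the vacuum. Then $\mu=\delta_0$ and
$H_n=H_\infty=-\Delta-1$. For a normalized $\varphi\in H^1$, the functions
$n^{-3/2}\varphi(x/n)$ tend weakly to $0$ and their energies tend to $-1$, so (b)
fails for $\lambda=0$.
\end{rem}

\subsection{Pauli-Fierz model}

Let $\bP=-i\nabla$, let $\bs$ be the vector of Pauli matrices, and let
$\be(k)=(e_1(k),e_2(k),e_3(k))$, $k\in\mathbb K$, be the real unit polarization
vectors. The quantized vector potential $\mathbb A_\eps(x)$ formally has
components $\Phi_\eps(\chi\omega^{-1/2}e_je^{ik\cdot x})$. The kinetic energy is
the Wick-ordered square of $\bs\cdot(\bP-\mathbb A_\eps(x))$. Its average involves
$u_\sharp$ and the two-point functions
\begin{align*}
 \alpha_\eps(k,k')&=\sqrt{\omega(k)\omega(k')}\,
   \ip{a_\eps(k)a_\eps(k')\Psi_\eps}{\Psi_\eps},&
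 \alpha_\mu&=\int\overline\zeta\otimes\overline\zeta\dd\mu,\\
 \gamma_\eps(k,k')&=\sqrt{\omega(k)\omega(k')}\,
   \ip{a_\eps(k)\Psi_\eps}{a_\eps(k')\Psi_\eps},&
 \gamma_\mu&=\int\overline\zeta\otimes\zeta\dd\mu .
\end{align*}
The effective potentials of \cite{BCFF} are then
\begin{align}
 \bA_\sharp(x)&=2\Re\int e^{ik\cdot x}m(k)\,\be(k)\,u_\sharp(k)\dd k,\label{eq:A}\\
 W_\sharp(x)&=2\Re\iint m(k)m(k')\,\be(k)\cdot\be(k')
 \Big(e^{i(k+k')\cdot x}\alpha_\sharp+e^{i(k-k')\cdot x}\gamma_\sharp\Big)
 \dd k\dd k',\label{eq:W}
\end{align}
and the effective Hamiltonian is
\[
 H_\sharp^{\mathrm{PF}}=-\Delta+U-(\bs\cdot\bP)(\bs\cdot\bA_\sharp)
 -(\bs\cdot\bA_\sharp)(\bs\cdot\bP)+W_\sharp .
\]

\begin{thm}[Convergence of $H_\eps^{\mathrm{PF}}$]\label{thm:PF}
Assume \Aom, \Achi, \AU{} and \APF, and let
$\Psi_{\eps_n}\xrightarrow{\mathrm{sc}}\mu$. Then statements {\rm(i)--(iii)} of
Theorem~\ref{thm:Nel} hold for $H_n=H^{\mathrm{PF}}_{\eps_n}$ and
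$H_\infty=H^{\mathrm{PF}}_\mu$.
\end{thm}

Theorems~\ref{thm:Nel} and~\ref{thm:PF} contain Theorems 2.3 and 2.7 of
\cite{BCFF}, respectively, read as in Remark~\ref{rem:shift}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional inequalities in Lebesgue spaces}

Sums of Lebesgue spaces carry their usual infimum norms, and $\|\cdot\|_*$ is the
norm of $L^2+L^4$. We write $\lesssim$ for an inequality up to a universal
constant. H\"older's inequality and the embedding $H^1(\R^3)\subset L^2\cap L^4$
give
\begin{equation}\label{eq:sobolev}
 \|F\psi\|\lesssim\|F\|_{L^4+L^\infty}\|\psi\|_{H^1},\qquad
 |\ip\varphi{G\psi}|\lesssim\|G\|_{L^2+L^\infty}\|\varphi\|_{H^1}\|\psi\|_{H^1}.
\end{equation}

\begin{lem}\label{lem:fourier}
For $f,g\in L^2(\R^3)+L^4(\R^3)$, $u\in L^2(\R^3)$ and $v\in L^2(\R^6)$, let
\[
 F(x)=\int e^{ik\cdot x}f(k)u(k)\dd k,\qquad
 G_\pm(x)=\iint e^{i(k\pm k')\cdot x}f(k)g(k')v(k,k')\dd k\dd k'.
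\]
Then $\|F\|_{L^4+L^\infty}\lesssim\|f\|_*\|u\|_2$ and
$\|G_\pm\|_{L^2+L^\infty}\lesssim\|f\|_*\|g\|_*\|v\|_2$.
\end{lem}

\begin{proof}
By linearity we may take $f\in L^r$ and $g\in L^s$ with $r,s\in\{2,4\}$. The
product $fu$ lies in $L^1$ or $L^{4/3}$, so the first bound follows from the
Hausdorff-Young inequality.

The substitution $k'\mapsto-k'$ reduces $G_-$ to $G_+$. We have
$G_+(x)=\int e^{ip\cdot x}h(p)\dd p$ with $h(p)=\int f(k)g(p-k)v(k,p-k)\dd k$. By
the Cauchy-Schwarz inequality,
\[
 \int|f(k)g(p-k)v(k,p-k)|\dd k\leq
 \big(|f|^2*|g|^2\big)^{1/2}(p)\,\Big(\int|v(k,p-k)|^2\dd k\Big)^{1/2}.
\]
The second factor has $L^2$ norm $\|v\|_2$. By Young's inequality the first has
norm at most $\|f\|_r\|g\|_s$ in $L^2$, $L^4$ or $L^\infty$, according as
$r+s=4$, $6$ or $8$. Thus $h$ is bounded in $L^1$, $L^{4/3}$ or $L^2$, and $G_+$
in $L^\infty$, $L^4$ or $L^2$. Each of the last three spaces embeds continuously
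in $L^2+L^\infty$.
\end{proof}

\subsection{Semiclassical analysis}

We need only the following facts about probability measures $\nu_n,\nu$ on $\R$
\cite[\S\S25--26]{Bil95}. If the characteristic functions of $\nu_n$ converge
pointwise to that of $\nu$, then $\nu_n\to\nu$ weakly. In that case
$\int t^2\dd\nu\leq\liminf_n\int t^2\dd\nu_n$. Moreover, by uniform integrability,
$\int t^j\dd\nu_n\to\int t^j\dd\nu$ for any $j\in\N$ such that
$\sup_n\int t^{2j}\dd\nu_n<\infty$.

From now on an index $n\in\N$ stands for $\eps_n$, and $n=\infty$ stands for
$\mu$.

\begin{lem}[Convergence of moments]\label{lem:moments}
Assume \Aom{} and \ANel, and let $\Psi_n\xrightarrow{\mathrm{sc}}\mu$. Then
$\int\|\zeta\|^2\dd\mu\leq E$ and, for every $g\in\hh\cap\hh_{\omega^{-1}}$,
\begin{equation}\label{eq:first}
 \ip{\Psi_n}{\Phi_n(g)\Psi_n}\longrightarrow\int X_g\dd\mu .
\end{equation}
If \APF{} holds, then also
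\begin{equation}\label{eq:second}
 2\Re\ip{a_n(g)^2\Psi_n}{\Psi_n}+2\|a_n(g)\Psi_n\|^2
 \longrightarrow\int X_g^2\dd\mu .
\end{equation}
\end{lem}

\begin{proof}
Let $\nu_n$ be the spectral measure of $\Phi_n(g)$ in the state $\Psi_n$, and let
$\nu$ be the law of $X_g$ under $\mu$. Applying \eqref{eq:sc} to $tg$, $t\in\R$,
shows that $\nu_n\to\nu$ weakly.

Put $a=a_n(g)$ and $\kappa=\eps_n\|g\|^2=[a,a^*]$. By the Cauchy-Schwarz
inequality,
\[
 \|a\Psi_n\|\leq E^{1/2}\|\omega^{-1/2}g\|,\qquad\text{and, under \APF,}\qquad
 \|a^2\Psi_n\|\leq E\|\omega^{-1/2}g\|^2 .
\]
On vectors $\Theta$ with finitely many particles we have
$\Phi_n(g)^2=a^2+a^{*2}+2a^*a+\kappa$ and
$\|a^*\Theta\|^2=\|a\Theta\|^2+\kappa\|\Theta\|^2$. Using the latter also for
$a\Theta$ and $a^*\Theta$, we find
\begin{align}
 \|\Phi_n(g)\Theta\|^2+\|\Phi_n(ig)\Theta\|^2
   &=4\|a\Theta\|^2+2\kappa\|\Theta\|^2,\label{eq:ccr1}\\
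 \|\Phi_n(g)\Theta\|^2
   &=2\Re\ip{a^2\Theta}{\Theta}+2\|a\Theta\|^2+\kappa\|\Theta\|^2,\label{eq:ccr2}\\
 \|\Phi_n(g)^2\Theta\|
   &\lesssim\|a^2\Theta\|+\kappa^{1/2}\|a\Theta\|+\kappa\|\Theta\|.\label{eq:ccr3}
\end{align}
Truncate $\Psi_n$ in the number of particles and use that the operators are
closed. This extends \eqref{eq:ccr1} to $\Theta=\Psi_n$, and under \APF{} it also
extends \eqref{eq:ccr2} and \eqref{eq:ccr3}.

By \eqref{eq:ccr1} the second moments of $\nu_n$ are bounded, which gives
\eqref{eq:first}. Under \APF{} the fourth moments are bounded by \eqref{eq:ccr3},
so the second moments converge. Since $\kappa\to0$, \eqref{eq:ccr2} gives
\eqref{eq:second}.

Finally, choose an orthonormal basis $\{f_j\}$ of $\hh$ in the domain of
$\omega^{1/2}$, and let $g_j=\omega^{1/2}f_j$. Lower semicontinuity of the second
moments and \eqref{eq:ccr1} yield
\[
 \int|\ip{f_j}\zeta|^2\dd\mu=\frac14\int\big(X_{g_j}^2+X_{ig_j}^2\big)\dd\mu
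 \leq\liminf_n\|a_n(g_j)\Psi_n\|^2 .
\]
By Parseval's identity,
$\sum_j\|a_n(g_j)\Psi_n\|^2=\int\omega(k)\|a_n(k)\Psi_n\|^2\dd k\leq E$. Summing
over $j$ and using Fatou's lemma, we obtain $\int\|\zeta\|^2\dd\mu\leq E$.
\end{proof}

\section{The Effective Potentials}\label{sec:potentials}

In this section and the next, the hypotheses of Theorem~\ref{thm:Nel} or of
Theorem~\ref{thm:PF} are in force. No constant depends on $n\in\N\cup\{\infty\}$.
The Cauchy-Schwarz inequality, together with Lemma~\ref{lem:moments} for
$n=\infty$, gives
\begin{equation}\label{eq:kernels}
 \|u_n\|_2\leq E^{1/2},\qquad\text{and, for the PF model,}\qquad
 \|\alpha_n\|_2,\ \|\gamma_n\|_2\leq E .
\end{equation}
Write $H_n=-\Delta+U+T_n$. Thus $T_n=V_n$ for the Nelson model, while for the PF
model
\begin{equation}\label{eq:T}
 \ip\varphi{T_n\psi}=-\ip{\bs\cdot\bP\varphi}{\bs\cdot\bA_n\psi}
 -\ip{\bs\cdot\bA_n\varphi}{\bs\cdot\bP\psi}+\ip\varphi{W_n\psi}.
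\end{equation}
The potentials are real, so $T_n$ is symmetric. A superscript $\Lambda$ will
indicate that $m$ is replaced in \eqref{eq:V}--\eqref{eq:W} by
\[
 m_\Lambda=m\,\mathbf 1_{\{|k|\leq\Lambda,\ \omega(k)\leq\Lambda\}} .
\]
Both $m_\Lambda$ and $\omega^{1/2}m_\Lambda$ belong to $L^2$. Moreover
$\|m_\Lambda\|_*\leq\|m\|_*$, and $\|m-m_\Lambda\|_*\to0$ as $\Lambda\to\infty$ by
dominated convergence.

\begin{prop}[Removal of the cut-off]\label{prop:tail}
There is a constant $C$ such that, for all $n$ and $\Lambda$,
\[
 \|T_n\|_{H^1\to H^{-1}}\leq C,\qquad
 \|T_n-T_n^\Lambda\|_{H^1\to H^{-1}}\leq C\|m-m_\Lambda\|_* .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:fourier} to each polarization, absorbing the bounded factors
$\be$ into $u$ and $v$. For $V_n-V_n^\Lambda$ and $\bA_n-\bA_n^\Lambda$ take
$f=m-m_\Lambda$. For $W_n-W_n^\Lambda$ use
\[
 m\otimes m-m_\Lambda\otimes m_\Lambda
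 =(m-m_\Lambda)\otimes m+m_\Lambda\otimes(m-m_\Lambda).
\]
By \eqref{eq:kernels}, the first two differences are $O(\|m-m_\Lambda\|_*)$ in
$L^4+L^\infty$, and the third is $O(\|m-m_\Lambda\|_*)$ in $L^2+L^\infty$. The
second bound now follows from \eqref{eq:sobolev}. The first is obtained in the
same way, with $0$ in place of $m_\Lambda$.
\end{proof}

\begin{prop}[Convergence with a cut-off]\label{prop:cutoff}
Fix $\Lambda$. There is a constant $C_\Lambda$ such that, for every $\psi\in H^1$,
\[
 |\ip\psi{T_n^\Lambda\psi}|\leq C_\Lambda\|\psi\|_{H^1}\|\psi\|,\qquad
 \lim_{n\to\infty}\|(T_n^\Lambda-T_\infty^\Lambda)\psi\|_{H^{-1}}=0 .
\]
\end{prop}

\begin{proof}
Since $m_\Lambda\in L^2$, the bounds \eqref{eq:kernels} show that the integrals
defining $V_n^\Lambda$, $\bA_n^\Lambda$ and $W_n^\Lambda$ converge absolutely and
are bounded uniformly in $x$ and $n$. This proves the first claim.

Fix $x$ and let $g=\omega^{1/2}m_\Lambda e^{ik\cdot x}\in\hh\cap\hh_{\omega^{-1}}$.
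Then $V_n^\Lambda(x)$ and $V_\infty^\Lambda(x)$ are the two sides of
\eqref{eq:first}. So are the $j$-th components of $\bA_n^\Lambda(x)$ and
$\bA_\infty^\Lambda(x)$, with $e_jg$ in place of $g$. Likewise, $W_n^\Lambda(x)$
and $W_\infty^\Lambda(x)$ are the two sides of \eqref{eq:second} for $e_jg$, summed
over $j=1,2,3$. Hence the potentials converge at every point. By dominated
convergence they converge strongly as multiplication operators on $L^2$.

This settles the Nelson model. For the PF model, set
$\mathbf D_n=\bA_n^\Lambda-\bA_\infty^\Lambda$. Then \eqref{eq:T} gives
\[
 \|(T_n^\Lambda-T_\infty^\Lambda)\psi\|_{H^{-1}}\leq
 \big\||\mathbf D_n|\,\psi\big\|+\big\||\mathbf D_n|\,\bs\cdot\bP\psi\big\|
 +\|(W_n^\Lambda-W_\infty^\Lambda)\psi\|\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:Nel} and \ref{thm:PF}}\label{sec:proof}

Split $T_n=T_n^\Lambda+(T_n-T_n^\Lambda)$ and take $\Lambda$ large.
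Propositions~\ref{prop:tail} and~\ref{prop:cutoff} then show that, for every
$\delta>0$ and $\psi\in H^1$,
\begin{gather}
 |\ip\psi{T_n\psi}|\leq\delta\|\psi\|_{H^1}^2+C_\delta\|\psi\|^2,\label{eq:small}\\
 \lim_{n\to\infty}\|(T_n-T_\infty)\psi\|_{H^{-1}}=0 .\label{eq:strong}
\end{gather}
We view $H_n$ as a bounded map from $\Q$ to $\Q^*$, where
$\Q\subset H^1\subset L^2\subset H^{-1}\subset\Q^*$. In particular
\eqref{eq:strong} implies \eqref{eq:idea}.

\begin{proof}[Proof of {\rm(i)}]
Let $c=(1-\theta)/2$. By \AU{} and \eqref{eq:small} with $\delta=c$, there are
$\lambda_0$ and $C$ such that
\begin{equation}\label{eq:coercive}
 c\|\psi\|_\Q^2\leq\ip\psi{(H_n+\lambda_0)\psi}\leq C\|\psi\|_\Q^2,
 \qquad\psi\in\Q,\quad n\in\N\cup\{\infty\}.
\end{equation}
Since $\Q$ is complete, the forms are closed, and they are bounded below by
$-\lambda_0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
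By \eqref{eq:coercive} and the Riesz representation theorem,
$H_n+\lambda_0\colon\Q\to\Q^*$ has an inverse $R_n$ of norm at most $1/c$. Its
restriction to $L^2$ is the resolvent at $-\lambda_0$. The identity
\begin{equation}\label{eq:resolvent}
 R_n-R_\infty=R_n\,(T_\infty-T_n)\,R_\infty
\end{equation}
and \eqref{eq:strong} show that $R_n\to R_\infty$ strongly.

If $U$ is confining, the embedding $\Q\subset L^2$ is compact by Rellich's
theorem. So is its adjoint $L^2\subset\Q^*$, and hence
$R_\infty\colon L^2\to\Q$ is compact. A bounded, strongly convergent sequence of
operators converges uniformly on compact sets. Therefore \eqref{eq:resolvent}
tends to zero in norm on $L^2$.

For $w\notin\R$, the resolvent $(H_n-w)^{-1}$ is the continuous function
$t\mapsto t/(1-(w+\lambda_0)t)$ of $R_n$, and $0\leq R_n\leq1/c$. Polynomial
approximation extends both conclusions to these resolvents.
\end{proof}

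\begin{proof}[Proof of {\rm(iii)}]
Let $q_n[\psi]=\ip\psi{(H_n+\lambda)\psi}$. By \eqref{eq:strong},
$q_n[\psi]\to q_\infty[\psi]$, so the constant sequence satisfies (a) in
Definition~\ref{def:gamma}.

For (b), let $\psi_n\rightharpoonup\psi$ in $L^2$. We may assume that
$\liminf_nq_n[\psi_n]<\infty$ and, passing to a subsequence, that it is a limit.
Then $\psi_n$ is bounded in $\Q$ by \eqref{eq:coercive}, so
$r_n:=\psi_n-\psi\rightharpoonup0$ in $\Q$. Now expand
\[
 q_n[\psi_n]=q_n[\psi]+2\Re\ip{r_n}{(H_n+\lambda)\psi}+q_n[r_n].
\]
The first term tends to $q_\infty[\psi]$. The second tends to zero, because
$(H_n+\lambda)\psi$ converges in the norm of $\Q^*$. The third is non-negative if
$H_n+\lambda\geq0$. For arbitrary $\lambda$ it is at least
$(\lambda-\lambda_0)\|r_n\|^2$, which tends to zero if $\psi_n\to\psi$ strongly in
$L^2$. When $U$ is confining this strong convergence is automatic, since the
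embedding $\Q\subset L^2$ is compact.
\end{proof}

\begin{rem}[Ultraviolet limit]
For large $\Lambda$, Proposition~\ref{prop:tail} shows that the cut-off forms
satisfy the lower bound in \eqref{eq:coercive} with $c/2$. The resolvent identity
then gives
\[
 \sup_{n\in\N\cup\{\infty\}}\|R_n-R_n^\Lambda\|\leq C\|m-m_\Lambda\|_* .
\]
For $\chi\equiv1$ and $\omega=|k|$ the right-hand side is $O(\Lambda^{-1/4})$. The
cut-off can thus be removed in norm resolvent sense, uniformly in $n$ and without
confinement. This is a quantitative form of the commutation of the two limits
noted in \cite[Remarks 2.4 and 2.8]{BCFF}.
\end{rem}

\end{document}
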